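# Untruncated Gaussian-state Ansatz and relaxation at all times in high-field quantum Ising lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

**Gaussian states of Holstein-Primakoff bosons give an inexpensive description of quenches in quantum magnets. The existing scheme truncates the bosonic Hamiltonian, and its accuracy is known only from numerical comparisons at finite times. We construct a Gaussian Ansatz for spin-1/2 lattices that has the same cost scaling and involves no truncation. We analyze it for the transverse-field Ising model in any dimension, with coupling $J$ and field $\Omega$, starting from the state polarized along the field. Its boson density provably stays below one at all times throughout the paramagnetic phase of the chain and of the square lattice. At high field, on a lattice of side $L$, it reproduces the change of the magnetization with a relative root-mean-square error of order $(J/\Omega)^{1/3}+L^{-1/2}$, uniformly in the duration of the evolution. The quartic truncation fails this test: its relative error stays finite as $\Omega\to\infty$. We also prove that the exact magnetization relaxes to its Gibbs value, to leading order, on a time scale independent of $L$, and stays there for most times in every sufficiently long later window. No hypothesis on the many-body spectrum is needed.**

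## 1 Introduction

The fate of an interacting magnet long after a quench is difficult to establish. Exact numerics is confined to small lattices, and controlled expansions to limited times. Approximate Ansätze are free of these restrictions, but they rarely come with an estimate of their error.

Menu and Roscilde [1] proposed a particularly economical one, which extends modified spin-wave theory [2] to dynamics. They map spins to Holstein-Primakoff (HP) bosons, truncate the Hamiltonian at quartic order, and keep the state Gaussian. For the transverse-field Ising model (TFIM) in one and two dimensions, they found numerically that this Gaussian Ansatz (GA) describes quenches in the paramagnetic phase well, including the relaxation of the magnetization. Their work leaves three questions open. How much error is due to the truncation? Can the boson density be guaranteed to stay moderate? And does the agreement survive at arbitrarily long times, when the true state has no reason to be Gaussian?

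Existing theory does not answer the last question. Quasiparticle expansions predict damped oscillations when a symmetry forbids single-particle contributions [3], and dilute-gas arguments describe the late stages of weak quenches [4], but neither bounds its remainder. Prethermalization theorems conserve a dressed magnetization for exponentially long times [5,6]. The all-time bound on the bare magnetization given in Ref. [6] is of order $J/\Omega$, which exceeds the whole signal of the quench, of order $(J/\Omega)^2$. General equilibration bounds involve many-body level spacings [7] or take many-body correlation functions as input [8]. Thermalization has been proved for ensembles of high-temperature initial states [9] and for very weakly perturbed solvable models [10], sometimes for many more observables than we consider.

Here we remove the truncation and bound the boson density at all times. At high field we then prove the accuracy of the resulting Ansatz, and the relaxation of the exact dynamics, for a fixed interacting Hamiltonian and a specified pure initial state. The key observation is that energy conservation keeps the magnons dilute forever. A two-body estimate can therefore be restarted at any time, without knowing the many-body state. All results are analytical.

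Sec. 2 defines the Ansatz and bounds its density. Sec. 3 treats the solvable problem of one magnon pair and exposes the error of the truncated schemes. Sec. 4 proves the all-time results, and Sec. 5 concludes. Two appendices contain the equations of motion and the lattice estimates.

## 2 Gaussian-state Ansatz without truncation

### 2.1 Spin-to-boson mapping

We consider the spin-1/2 TFIM on the periodic lattice $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge3$ and $N=L^d$. We set $J=\hbar=1$ and $\varepsilon=1/\Omega$. With $a_i=S_i^+$, $n_i=a_i^\dagger a_i=\frac12-S_i^z$ and $X_i=2S_i^x$,

$$
\mathcal H=\Omega\sum_i n_i-\frac12\sum_{i,j}K_{i-j}X_iX_j .\tag{1}
$$

Here $K_r=1/4$ if $r$ is a nearest neighbor of the origin, and $K_r=0$ otherwise. Thus $\|K\|_1=d/2$ and $\|K\|_2^2=d/8$. The initial state is fully polarized along $z$ and has zero energy.

The observables are the magnetization $m^z=\frac12-\rho$, with $\rho=\langle n_0\rangle$, and the correlations $C_r^{xx}=\langle S^x_0S^x_r\rangle$ for $r\ne0$. The label "th" denotes the Gibbs state of zero energy. It exists because the ground-state energy is negative and the infinite-temperature energy is positive. All constants $C$ and $c$, and those implicit in $O(\cdot)$, depend only on $d$.

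We represent the spins by

$$
n_i\mapsto b_i^\dagger b_i,\qquad a_i\mapsto A_i=|0\rangle\langle1|_i=\;:\!e^{-b_i^\dagger b_i}\!:\,b_i .\tag{2}
$$

The resulting Hamiltonian $\mathcal H_B$ preserves the subspace with at most one boson per site, and equals $\mathcal H$ there. Resummed and projected forms of the HP mapping are known [11–13], and Ref. [1] suggests using a polynomial one. The advantage of (2) is that it is bounded on the whole Fock space:

$$
\|A_i+A_i^\dagger\|=1,\qquad A_i^\dagger A_i\le b_i^\dagger b_i,\qquad [A_i,A_i^\dagger]\le1 .\tag{3}
$$

### 2.2 Gaussian-state Ansatz

A centered Gaussian state is fixed by $G_{ij}=\langle b_i^\dagger b_j\rangle$ and $F_{ij}=\langle b_ib_j\rangle$. Write $b=(x+ip)/\sqrt2$. For two distinct sites, let $\Gamma$ be the symmetrized covariance matrix of $\xi=(x_i,p_i,x_j,p_j)$, and put $Q=\Gamma+\frac12\mathbb 1$. Its entries are

$$
Q_{x_lx_m}=\delta_{lm}+\mathrm{Re}(G_{lm}+F_{lm}),\quad
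Q_{p_lp_m}=\delta_{lm}+\mathrm{Re}(G_{lm}-F_{lm}),\quad
Q_{x_lp_m}=\mathrm{Im}(G_{lm}+F_{lm}).
$$

The Weyl symbol of $A+A^\dagger$ is $4\sqrt2\,x\,e^{-x^2-p^2}$. Hence $\langle X_iX_j\rangle$ is the average of $32\,x_ix_je^{-|\xi|^2}$ over a normal distribution with covariance $\Gamma$. The exponential factor contributes $\det(2Q)^{-1/2}$ and changes the covariance to $\frac12\mathbb 1-\frac14Q^{-1}$. Therefore

$$
\Phi_{ij}:=\langle X_iX_j\rangle=-\frac{2\,(Q^{-1})_{13}}{\sqrt{\det Q}},\qquad
\mathcal E:=\langle\mathcal H_B\rangle=\Omega\sum_iG_{ii}-\frac12\sum_{i,j}K_{i-j}\Phi_{ij}.\tag{4}
$$

One $4\times4$ matrix per bond thus accounts for all orders in the boson operators.

As in the Gaussian variational principle [14], the state evolves from the vacuum under the self-consistent Hamiltonian

$$
\mathcal H_{\rm eff}=\sum_{ij}\mathcal A_{ij}b_i^\dagger b_j+\frac12\sum_{ij}\big(\mathcal B_{ij}b_i^\dagger b_j^\dagger+\text{h.c.}\big),\qquad
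\mathcal A_{ij}=\frac{\partial\mathcal E}{\partial G_{ij}},\quad
\mathcal B_{ij}=(1+\delta_{ij})\frac{\partial\mathcal E}{\partial F_{ij}^*}.
$$

The derivatives treat a variable and its conjugate as independent, and $F_{ij}=F_{ji}$ as one variable. This is the closure of Ref. [1], applied to $\mathcal H_B$. Indeed, a quadratic operator $O$ generates a flow of Gaussian states, so $\langle[O,\mathcal H_B]\rangle=\langle[O,\mathcal H_{\rm eff}]\rangle$. Energy is conserved, because $\dot{\mathcal E}=i\langle[\mathcal H_{\rm eff},\mathcal H_{\rm eff}]\rangle=0$.

In general there are $O(N^2)$ equations. Translation and inversion symmetry are preserved and reduce them to

$$
i\partial_t\hat F=2\hat{\mathcal A}\hat F+\hat{\mathcal B}(1+2\hat G),\qquad
\partial_t\hat G=2\,\mathrm{Im}(\hat F^*\hat{\mathcal B}),\tag{5}
$$

where $\hat f(k)=\sum_re^{-ik\cdot r}f_r$. From now on "GA" means this scheme. Its predictions are $\rho=G_{00}$ and $C^{xx}_r=\Phi_{0r}/4$.

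### 2.3 Density of bosons

Besides the usual norms on $\Lambda$, we use

$$
\|f\|_*=\frac1N\sum_k|\hat f(k)|,\qquad \|f\|_\infty\le\|f\|_*\le\|f\|_2\le\|f\|_1 .
$$

**Lemma 1.** *Consider a translation-invariant state. Let $c_r$ be the translates of a single-site operator with $[c,c^\dagger]\le1$, and put $\nu=\langle c_0^\dagger c_0\rangle$.*

1. *For any operator $B_0$, the function $r\mapsto\langle B_0c_r\rangle$ has $\|\cdot\|_*$-norm at most $\sqrt{\nu\langle B_0B_0^\dagger\rangle}$. In particular, $r\mapsto\langle c_0^\dagger c_r\rangle$ has norm at most $\nu$.*
2. *One can write $\langle c_0c_r\rangle=F'_r+F''_r$ with $\|F'\|_2\le\sqrt\nu$ and $\|F''\|_*\le\nu$.*

*Proof.* Let $c_k=N^{-1/2}\sum_re^{-ik\cdot r}c_r$, define $B_k$ likewise, and put $\nu_k=\langle c_k^\dagger c_k\rangle$. The Fourier transform of $\langle B_0c_r\rangle$ is $\langle B_{-k}c_k\rangle$, whose modulus is at most $\langle B_{-k}B_{-k}^\dagger\rangle^{1/2}\nu_k^{1/2}$. The Cauchy-Schwarz inequality in $k$ gives part 1.

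For $B=c$ we have $\langle c_{-k}c_{-k}^\dagger\rangle\le1+\nu_{-k}$. The modulus is then at most $\sqrt{\nu_k}+\sqrt{\nu_k\nu_{-k}}$. Splitting the transform in proportion to these two terms gives part 2. ∎

**Proposition 2.** *For every $\Omega>0$ the GA exists for all times. For the GA, the exact evolution and the Gibbs state,*

$$
\rho\le\frac d{4\Omega},\qquad\text{and}\qquad \rho\le\frac{d}{8(\Omega-d)^2}\quad\text{if }\Omega>d .\tag{6}
$$

*Proof.* Take $c=a$ for spins and $c=A$ for the GA. In both cases $\nu\le\rho$. The vanishing of the energy reads

$$
\Omega\rho=\frac12\sum_rK_r\langle X_0X_r\rangle=\sum_rK_r\,\mathrm{Re}\big(\langle c_0c_r\rangle+\langle c_0^\dagger c_r\rangle\big).\tag{7}
$$

The first bound follows from $\|X\|=1$. By Lemma 1, the right side is at most $\|K\|_2\sqrt\rho+2\|K\|_1\rho$, which gives the second bound.

Under $\mathcal H_{\rm eff}$ the state remains Gaussian, so $Q\ge\frac12\mathbb 1$. The first bound then confines $(G,F)$ to a compact set on which the vector field is smooth. The solution is therefore global. ∎

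In particular $\rho\le1$ at all times when $\Omega\ge d/4$. This includes the entire paramagnetic phase of the chain ($\Omega_c=1/2$) and of the square lattice ($\Omega_c\simeq1.522$) [15]. The proliferation of bosons, identified in Ref. [1] as the main danger for the method, cannot occur there.

## 3 A solvable limit: one pair of magnons

### 3.1 Equation for the pair amplitude

Let $F_r=\langle a_0a_r\rangle$ for spins and $F_r=\langle b_0b_r\rangle$ for the GA. Let $\Pi$ be the restriction to $\Lambda\setminus\{0\}$, and let $(\cdot,\cdot)$ be the scalar product of lattice functions. Define

$$
h_0v=-2K*v,\qquad h=\Pi h_0\Pi .
$$

The operator $h$ describes the relative motion of two magnons with a hard core. Its norm is at most $d$ on both $\ell^2$ and $\ell^\infty$.

**Lemma 3.** *Let $\Omega\ge2d$. The exact evolution, the Gibbs state and the GA all satisfy, at every time,*

$$
i\partial_t\Pi F=(2\Omega+h)\Pi F-K+\Pi s,\qquad\|s\|_*\le C\varepsilon^2,\tag{8}
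$$

$$
\rho=\varepsilon\,\mathrm{Re}(K,F)+O(\varepsilon^3),\qquad C^{xx}_r=\tfrac12\mathrm{Re}F_r+O(\varepsilon^2),\tag{9}
$$

$$
F=F'+F'',\qquad\|F'\|_2\le C\varepsilon,\quad\|F''\|_*\le C\varepsilon^2 .\tag{10}
$$

The proof is in App. A. The remainder $s$ differs among the three cases. For the exact evolution it contains all the many-body scattering, and we never need to compute it.

### 3.2 *Intermezzo*: truncated vs. untruncated schemes

Linear spin-wave (LSW) theory replaces $a$ by $b$. The quartic scheme of Ref. [1] replaces $a$ by $b-\frac12b^\dagger bb$ and drops the sextic terms of the Hamiltonian. Label them by $\lambda=0$ and $\lambda=\frac12$.

App. A shows that, for small $\varepsilon$, both obey the first relation in (9) and

$$
i\partial_tF=(2\Omega+h_\lambda)F-K+s,\qquad\|s\|_*\le C\varepsilon^2.\tag{11}
$$

Here $h_\lambda$ is $h_0$ with the bonds to the origin multiplied by $1-\lambda$. The exact dynamics and the GA correspond to $\lambda=1$. The quartic scheme therefore imposes the hard core only in part.

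**Proposition 4.** *For small $\varepsilon$, $0\le t\le1$ and $\lambda\in\{0,\frac12\}$,*

$$
m^z(t)-m^z_\lambda(t)=\frac{(1-\lambda)^2d^2}{64}\,\varepsilon^2t^2\cos(2\Omega t)+O(\varepsilon^2t^3+\varepsilon^3).\tag{12}
$$

*Proof.* Solve (8) or (11) with $F(0)=0$. The source contributes $O(\varepsilon^2)$ in $\ell^\infty$, and $(2\Omega+h_\lambda)^{-1}K=\varepsilon K/2+O(\varepsilon^2)$. By (9),

$$
\rho_\lambda(t)=\frac{\varepsilon^2}2\Big[\frac d8-\mathrm{Re}\,e^{-2i\Omega t}(K,e^{-ih_\lambda t}K)\Big]+O(\varepsilon^3),\tag{13}
$$

where $\lambda=1$ gives the exact density. The moment $(K,h_\lambda K)$ does not depend on $\lambda$, while $\|h_\lambda K\|_2^2-\|h_1K\|_2^2=4(1-\lambda)^2(d/8)^2$. Expanding $e^{-ih_\lambda t}$ to second order gives (12). ∎

The quartic terms remove three quarters of this LSW error, but what remains has the same order in $\varepsilon$ as the signal.

As a check, for the infinite chain Eq. (13) with $\lambda=1$ gives $\rho\simeq\frac{\varepsilon^2}{16}\big[1-\frac{2J_1(t)}{t}\cos2\Omega t\big]$, where $J_1$ is the Bessel function. This is the high-field limit of the free-fermion solution [16].

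### 3.3 Escape of the pair

For a time interval $I$, write $\mathrm{rms}_I\,y=\big(|I|^{-1}\int_I|y|^2dt\big)^{1/2}$. The next lemma says that a pair amplitude of bounded $\ell^2$ norm cannot stay at short distances for long. Its first ingredient is a finite-size form of Kato's smoothing estimate [17].

**Lemma 5.** *Let $L\ge13d$ and $1\le\tau\le L/6$. Suppose that $i\partial_tu=(2\Omega+h)u+\Pi s$, with $\|s(t)\|_*\le\sigma$ and $u(t_0)=\Pi(u'+u'')$. Then*

$$
\mathrm{rms}_{[t_0,t_0+\tau]}(f,u)\le C\ell_f\big(\tau^{-1/2}\|u'\|_2+\|u''\|_*+\sigma\tau\big).\tag{14}
$$

*This holds for $f=K$ with $\ell_f=1$. If $d\ge2$, it also holds for $f=\delta_r$, $r\ne0$, with $\ell_f=\log^2(2+\tau)$.*

*Proof.* Take $t_0=0$. Put $\eta=1/\tau$, $z=E+i\eta$ and $R(z)=(h-z)^{-1}$. The plane waves $e_k(r)=e^{ik\cdot r}$ are eigenvectors of $h_0$, with eigenvalues $E_k=-\sum_\mu\cos k_\mu$. Define

$$
p=\sup_E\,(f,\mathrm{Im}R(z)f),\qquad q=\sup_{E,k}\big|(E_k-z)\,(f,R(z)\Pi e_k)\big| .
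$$

App. B shows that $\sqrt p$ and $q$ are at most $C\ell_f$. We work with the norm $\|y\|_\eta^2=2\eta\int_0^\infty e^{-2\eta t}|y|^2dt$, which satisfies $\mathrm{rms}_{[0,\tau]}\,y\le2\|y\|_\eta$.

Let $y_v(t)=(f,e^{-iht}\Pi v)$. The Fourier transform of $e^{-\eta|t|}y_v(t)$ is $2(f,\mathrm{Im}R\,\Pi v)$. Since $\mathrm{Im}R\ge0$,

$$
|(f,\mathrm{Im}R\,\Pi v)|^2\le p\,(\Pi v,\mathrm{Im}R\,\Pi v).
$$

The integral of the last factor over $E$ is $\pi\|\Pi v\|_2^2$. Plancherel's theorem then gives

$$
\|y_v\|_\eta\le2\sqrt{\eta p}\,\|v\|_2 .\tag{15}
$$

For a plane wave, the one-sided transform gives instead

$$
\|y_{e_k}\|_\eta^2=\frac\eta\pi\int|(f,R(z)\Pi e_k)|^2dE\le\frac\eta\pi\int\frac{q^2\,dE}{(E_k-E)^2+\eta^2}=q^2 .
$$

Expanding $v$ in plane waves yields

$$
\|y_v\|_\eta\le q\,\|v\|_* .\tag{16}
$$

Now use Duhamel's formula, in which $2\Omega$ contributes only phases. Apply (15) to $u'$ and (16) to $u''$. The source acting at time $t'$ contributes nothing before $t'$, so by (16) its norm is at most $e^{-\eta t'}q\sigma$. Integrating over $t'$ gives $q\sigma\tau$. ∎

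## 4 TFIM on hypercubic lattices at all times

Throughout this section $d\ge1$, $L\ge3$ and $\Omega\ge2d$. We write

$$
\delta=\varepsilon^{1/3}+L^{-1/2}.
$$

### 4.1 Relaxation of the magnetization and of correlations

**Theorem 6.** *The thermal magnetization is $m^z_{\rm th}=\frac12-\frac{d}{16}\varepsilon^2+O(\varepsilon^3)$. For every $t_0\ge0$ and $T>0$,*

$$
\mathrm{rms}_{[t_0,t_0+T]}\big(m^z-m^z_{\rm th}\big)\le C\varepsilon^2\big(\delta+T^{-1/2}\big).\tag{17}
$$

*If $d\ge2$, then also, for every $r\ne0$,*

$$
\mathrm{rms}_{[t_0,t_0+T]}\big(C_r^{xx}-C^{xx}_{r,\rm th}\big)\le C\varepsilon\big(\delta+T^{-1/2}\big)\log^2(1/\varepsilon).\tag{18}
$$

*Both bounds hold for the exact evolution and for the GA.*

*Proof.* Let $F^\infty=(2\Omega+h)^{-1}K$. Then $\|F^\infty-\varepsilon K/2\|_2\le C\varepsilon^2$.

The Gibbs state is stationary, so (8) gives $(2\Omega+h)(\Pi F_{\rm th}-F^\infty)=-\Pi s$. Hence $\|\Pi F_{\rm th}-F^\infty\|_\infty\le C\varepsilon^3$. The value of $m^z_{\rm th}$ follows from (9).

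For either evolution, put $u=\Pi F-F^\infty$. By (9),

$$
m^z-m^z_{\rm th}=-\varepsilon\,\mathrm{Re}(K,u)+O(\varepsilon^3),\qquad
C^{xx}_r-C^{xx}_{r,\rm th}=\tfrac12\mathrm{Re}\,u_r+O(\varepsilon^2).\tag{19}
$$

If $T<1$ or $L<13d$, the claims follow from $\|u\|_\infty\le C\varepsilon$. Otherwise, choose

$$
\tau=\min\{T,\ \varepsilon^{-2/3},\ L/6\}\ge1 .
$$

By (8) and (10), $u$ satisfies the hypotheses of Lemma 5 *at every starting time*, with $\|u'\|_2\le C\varepsilon$, $\|u''\|_*\le C\varepsilon^2$ and $\sigma\le C\varepsilon^2$. On every window of length $\tau$, therefore,

$$
\mathrm{rms}\,(f,u)\le C\ell_f\big(\varepsilon\tau^{-1/2}+\varepsilon^2\tau\big)\le C\ell_f\,\varepsilon\big(\delta+T^{-1/2}\big).
$$

At most $2T/\tau$ such windows cover $[t_0,t_0+T]$, so the bound holds on that interval up to a factor $\sqrt2$. Insert it into (19), and use $\log(2+\tau)\le C\log(1/\varepsilon)$. ∎

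### 4.2 Accuracy of the Gaussian Ansatz

**Theorem 7.** *For every $T>0$,*

$$
\mathrm{rms}_{[0,T]}\big(m^z-m^z_{\rm GA}\big)\le C\varepsilon^2\delta .\tag{20}
$$

*If $d\ge2$, then also, for every $T>0$ and $r\ne0$,*

$$
\mathrm{rms}_{[0,T]}\big(C^{xx}_r-C^{xx}_{r,\rm GA}\big)\le C\varepsilon\,\delta\log^2(1/\varepsilon).\tag{21}
$$

*Proof.* For $L<13d$ the claims follow from (9) and (10). Otherwise, let $\tau_*=\min\{\varepsilon^{-2/3},L/6\}$.

If $T\ge\tau_*$, then $T^{-1/2}\le C\delta$. Apply Theorem 6 to both evolutions and use the triangle inequality.

If $T<\tau_*$, consider $u=\Pi(F-F_{\rm GA})$. It vanishes at $t=0$ and solves the equation of Lemma 5 with $\sigma\le C\varepsilon^2$. For $1\le T<\tau_*$, that lemma gives

$$
\mathrm{rms}_{[0,T]}(f,u)\le C\ell_f\,\varepsilon^2T\le C\ell_f\,\varepsilon^{4/3}.
$$

For $T<1$, Duhamel's formula in $\ell^\infty$ gives $\|u\|_\infty\le C\varepsilon^2$. In both cases, (9) completes the proof. ∎

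### 4.3 Discussion

The magnetization has to change by about $d\varepsilon^2/16$ to reach equilibrium. Equation (20) therefore gives a relative error $O(\delta)$, uniformly in $T$. Neither LSW theory nor the quartic scheme satisfies such a bound. For any sufficiently small fixed $T$, Eq. (12) shows that their rms error is at least $c\,T^2\varepsilon^2$ as $\varepsilon\to0$, on every lattice.

Theorem 6 also limits revivals. Take $L,T\ge\varepsilon^{-2/3}$. By Chebyshev's inequality, in any window of length $T$ the fraction of times with $|m^z-m^z_{\rm th}|>\theta\varepsilon^2$ is at most $C\varepsilon^{2/3}/\theta^2$. The window may lie arbitrarily far beyond the magnon collision time or the prethermal regime. Some exceptional times are unavoidable, because a finite system returns arbitrarily close to its initial state.

The agreement with the Gibbs value does not require ergodicity, and it holds for the integrable chain as well. To leading order, the energy alone fixes the stationary magnetization. The dynamical content of the theorem is that the coherent oscillations, initially as large as the signal, are damped and only rarely return. For the exact evolution, the proof applies unchanged to any translation-invariant initial state of zero energy.

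## 5 Conclusions and outlook

A bounded spin-to-boson mapping gives a Gaussian Ansatz with a closed-form energy and no truncation. Its boson density is controlled at all times, down to and beyond the critical field in one and two dimensions. At high field it removes a leading-order error of the quartic scheme, and it describes the magnetization, and for $d\ge2$ the correlations, over evolutions of any duration. The same argument proves leading-order relaxation of these observables in the exact dynamics.

The accuracy statements are asymptotic in $J/\Omega$ and hold in time average. They do not establish accuracy near $\Omega_c$, where we have proved only the density bound. At the order considered, the linear hard-core equation, Eq. (8) without its source, is as accurate as the GA. Whether the remaining nonlinearities improve the predictions at moderate fields must be tested separately. We also do not know whether the exponent $1/3$ is optimal. It comes from balancing the escape of the pair, $\tau^{-1/2}$, against a worst-case accumulation of the source, $\varepsilon\tau$. Improving it would seem to require information on clusters of three or more magnons.

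## Appendix A: Equations of motion

We prove Lemma 3 and Eq. (11). For $\Omega\ge2d$, Proposition 2 gives $\rho\le d\varepsilon^2/2$. Lemma 1, with $c=a$ or $c=b$, then gives (10) and $\|G\|_*\le\rho$, where $G_r=\langle c_0^\dagger c_r\rangle$.

### A.1 Spins

Equation (9) follows from (7) and from $C_r^{xx}=\frac12\mathrm{Re}(F_r+G_r)$.

Since $[a_i,X_i]=1-2n_i$,

$$
[a_i,\mathcal H]=\Omega a_i-\sum_lK_la_{i+l}+B_i,\qquad B_i=\sum_lK_l\big(2n_iX_{i+l}-a_{i+l}^\dagger\big).
$$

For $r\ne0$ we have $[a_0,B_r]=-K_r(1-2n_0)(1-2n_r)$. Moreover $F_0=0$ and $F_r=F_{-r}$. Evaluating $i\partial_tF_r=\langle[a_0a_r,\mathcal H]\rangle$ gives (8), with

$$
s_r=\langle B_0a_r\rangle+\langle B_0a_{-r}\rangle+4K_r\big(\rho-\langle n_0n_r\rangle\big).
$$

Now $B_0^\dagger=\sum_lK_l(2X_ln_0-a_l)$, so $\langle B_0B_0^\dagger\rangle^{1/2}\le3\|K\|_1\sqrt\rho$. Also $0\le\langle n_0n_r\rangle\le\rho$. Lemma 1 therefore gives

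$$
\|s\|_*\le6\|K\|_1\rho+4\|K\|_1\rho=5d\rho .
$$

### A.2 Gaussian schemes

Put $Q=\mathbb 1+\Delta$ in (4). Then

$$
\Phi_{ij}=2\Delta_{13}-2(\Delta^2)_{13}-\Delta_{13}\,\mathrm{tr}\Delta+O(\|\Delta\|^3).
$$

At $G=0$ one has $\mathrm{tr}\Delta=0$ and $(\Delta^2)_{13}=\mathrm{Re}[(F_{ii}+F_{jj})^*F_{ij}]$. Hence

$$
\Phi_{ij}=2\,\mathrm{Re}(F_{ij}+G_{ij})-2\lambda\,\mathrm{Re}\big[(F_{ii}+F_{jj})^*F_{ij}\big]+\mathcal R,\tag{22}
$$

with $\lambda=1$. The remainder $\mathcal R$ consists of quadratic terms containing at least one $G$, and a smooth remainder of third order. Taylor's estimates are uniform, because $Q$ stays in a fixed compact convex set with $Q\ge\frac12\mathbb 1$.

The truncated schemes also have the form (22). For LSW theory, $\lambda=0$ and $\mathcal R=0$. The quartic scheme adds to $\Phi_{ij}$ the terms

$$
-\tfrac12\big\langle(b_i+b_i^\dagger)(b_j^\dagger b_j^\dagger b_j+b_j^\dagger b_jb_j)\big\rangle+(i\leftrightarrow j),
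$$

and Wick's theorem gives $\lambda=\frac12$.

For these two schemes $|\Phi_{ij}|\le C\sqrt\rho$ as long as $\rho\le1$. Energy conservation then gives $\rho\le C\varepsilon^2$. For small $\varepsilon$, continuity extends this bound to all times.

In all three schemes, therefore, $F=O(\varepsilon)$ and $G=O(\varepsilon^2)$. Equation (22) gives $\Phi_{0r}=2\,\mathrm{Re}F_r+O(\varepsilon^2)$, and (9) follows from $\mathcal E=0$. Furthermore $\partial\mathcal R/\partial G=O(\varepsilon)$ and $\partial\mathcal R/\partial F^*=O(\varepsilon^2)$, so

$$
\mathcal A_r=\Omega\delta_{r0}-K_r+O(\varepsilon),\qquad
\mathcal B_r=-K_r(1-2\lambda F_0)+2\lambda\,\delta_{r0}(K,F)+O(\varepsilon^2).
$$

The errors are supported on the origin and its nearest neighbors. Insert these expressions into (5), and use $\|F\|_*\le C\varepsilon$ and $\|G\|_*\le C\varepsilon^2$. The result is

$$
i\partial_tF=2\Omega F-2K*F-K+2\lambda F_0K+2\lambda(K,F)\delta_0+s,\qquad\|s\|_*\le C\varepsilon^2 .
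$$

This is (11). For $\lambda=1$ the origin decouples from the linear part, and applying $\Pi$ gives (8).

## Appendix B: Lattice Green's function

We bound $p$ and $q$ for $z=E+i\eta$, with $6/L\le\eta\le1$ and $L\ge13d$. Let

$$
R_0=(h_0-z)^{-1},\qquad g_r=(R_0\delta_0)_r=\frac1N\sum_k\frac{e^{ik\cdot r}}{E_k-z}.
$$

For any lattice function $v$,

$$
(R\,\Pi v)_r=(R_0v)_r-\frac{g_r}{g_0}(R_0v)_0 .\tag{23}
$$

Indeed, the right side vanishes at the origin and solves $(h_0-z)w=v$ elsewhere.

Put $\Sigma=-z-1/g_0$. Using $K=-\frac12h_0\delta_0$ and $g_r=g_{-r}$ in (23), we find

$$
(K,RK)=\frac\Sigma4,\qquad(E_k-z)(K,R\,\Pi e_k)=\hat K(k)-\frac\Sigma2,\tag{24}
$$

$$
(\delta_r,R\delta_r)=g_0-\frac{g_r^2}{g_0},\qquad(E_k-z)(\delta_r,R\,\Pi e_k)=e^{ik\cdot r}-\frac{g_r}{g_0}.\tag{25}
$$

### B.1 Lower bound on $g_0$

We claim that

$$
|g_0(z)|\ge\frac{c}{1+|z|}.\tag{26}
$$

Summing over $k_1$ first shows that $g_0$ is the average of $\gamma(z-E')$ over $k_2,\dots,k_d$. Here $E'=-\sum_{\mu\ge2}\cos k_\mu$, and $\gamma$ is the Green's function of the ring:

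$$
\gamma(\zeta)=\frac{i}{\sqrt{1-\zeta^2}}\;\frac{1+e^{iL\vartheta}}{1-e^{iL\vartheta}},\qquad\zeta=-\cos\vartheta,\quad0<\mathrm{Re}\,\vartheta<\pi,\quad\mathrm{Im}\,\vartheta>0 .
$$

The square root is the principal one. Since $\sinh(\mathrm{Im}\,\vartheta)\ge\eta$, we have $|e^{iL\vartheta}|\le e^{-\eta L/2}\le e^{-3}$. The second factor thus has modulus above $0.9$ and argument in $[-\pi/12,\pi/12]$. The first factor has modulus at least $1/(1+|\zeta|)$.

*Case $E\le-(d-1)$.* Every $\zeta=z-E'$ has $\mathrm{Re}\,\zeta\le0$, so the first factor lies in the closed first quadrant. All the terms $\gamma(\zeta)$ then lie within an angle $\pi/3$ of $e^{i\pi/4}$. Projecting onto this direction gives (26). The case $E\ge d-1$ is the same with the second quadrant. These two cases cover $d=1$.

*Case $|E|<d-1$.* Every term has positive imaginary part. If $|\mathrm{Re}\,\zeta|\le\frac12$, then $|\arg(1-\zeta^2)|\le\pi/4$, and so $\mathrm{Im}\,\gamma(\zeta)\ge c$. Choose $k_*$ with $-(d-1)\cos k_*=E$. The condition on $\zeta$ holds whenever $k_2,\dots,k_d$ all lie within $1/(2d)$ of $k_*$. For $L\ge13d$, such momenta form a fraction at least $(4\pi d)^{1-d}$ of the total. Hence $\mathrm{Im}\,g_0\ge c$, which proves (26).

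For $|z|\le2d$, Eq. (26) bounds $\Sigma$. For $|z|>2d$, we have $\|R\|\le1/d$, and the first identity in (24) bounds $\Sigma$. Thus $p,q\le C$ for $f=K$.

### B.2 Correlations at arbitrary distance

Let $d\ge2$. The density of states of the infinite square lattice is at most $C\log(2+1/|E|)$ [18], and in higher dimensions it is the convolution of this density with a probability measure. Moving $k$ within its grid cell changes $E_k$ by at most $\pi d/L\le C\eta$. The fraction of grid momenta with $E_k$ in any given interval of length $\eta$ is therefore at most $C\eta\log(2+1/\eta)$.

Cover the band by $O(1/\eta)$ such intervals. Summing the resulting harmonic series gives

$$
|g_r|\le\frac1N\sum_k\frac1{|E_k-z|}\le C\log^2(2+1/\eta),
$$

uniformly in $r$.

For $|z|\le2d$, insert this bound and (26) into (25). For $|z|>2d$, use instead $|g_r|\le2/|z|$, Eq. (26) and $\|R\|\le1/d$. In both cases $\sqrt p$ and $q$ are at most $C\log^2(2+\tau)$ for $f=\delta_r$, as required in Lemma 5.
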